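\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rnp}{\mathbb{R}^n_+}
\newcommand{\Om}{\Omega}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Wb}{W_{\mathrm{b}}}
\newcommand{\Ws}{W_{\mathrm{s}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Inverse scattering in an impedance half-space]
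{Inverse scattering of bulk and surface waves in an impedance half-space:
a short proof of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's theorem that a local perturbation of an
impedance half-space carrying surface waves is determined by its scattering
amplitude at one positive energy. The proof includes the construction of the
amplitude and quotes only classical facts. It needs no limiting absorption
principle, no generalized Fourier transform and no eigenvalue problem on the
region where two domains differ. Two domains are told apart by a single wave
at a single point. As a consequence, both geometric conditions which the
original theorem imposes on the pair of domains can be dropped, and the
dimension may be any $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Aim}

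In \cite{W1,W2} Watanabe built a stationary scattering theory for the problem
\[
  -\Delta u=Eu\ \text{ in }\Om,\qquad
  \partial_\nu u=\alpha u\ \text{ on }\partial\Om,\qquad \alpha>0,
\]
where $\nu$ is the outward normal and $\Om$ differs from the half-space
$\Rnp=\{x_n>0\}$ in a bounded set. With this sign the flat boundary supports
the mode $e^{-\alpha x_n}$. At an energy $E>0$ a scattered field therefore has
a bulk part and a surface part, with the respective wavenumbers
\[
  k=\sqrt E,\qquad \kappa=\sqrt{E+\alpha^2}.
\]
The scattering amplitude $\A_\Om(E)$ assigns to each incident wave the
far-field patterns of these two parts.

The principal result of \cite{W2} is its Main Theorem~4. It states that, for
$n\ge3$, two such domains with equal amplitudes at one positive energy
coincide, provided that $\Om_1\cap\Om_2$ is connected (condition (U1)) and that
the components of $\Om_1\setminus\overline{\Om_2}$ and
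$\Om_2\setminus\overline{\Om_1}$ are Lipschitz (condition (U2)). The proof
draws on limiting absorption principles and generalized Fourier transforms for
the flat and the perturbed operator. It then constructs directional
eigenfunctions, proves them linearly independent, and places them in a
finite-dimensional eigenspace of a mixed problem on a difference region. Our
aim is to reach the conclusion without any of these steps.

\subsection{Main Result}

The domains are described in Assumption~\ref{ass:domain} and the amplitude in
Definition~\ref{def:amplitude}.

\begin{mainthm}[Uniqueness of the perturbation]
Let $n\ge2$ and $\alpha>0$, and let $\Om_1,\Om_2\subset\R^n$ satisfy
Assumption~\ref{ass:domain}. If $\A_{\Om_1}(E)=\A_{\Om_2}(E)$ for some $E>0$,
then $\Om_1=\Om_2$.
\end{mainthm}

This contains \cite[Main Theorem~4]{W2}. The amplitude is normalized
differently there, and Appendix~\ref{app} checks directly that equality in that
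normalization implies equality in ours. No result of \cite{W1,W2} is used in
any proof. Since $\A_{\Rnp}(E)=0$, the theorem also shows that every nontrivial
perturbation scatters at every positive energy.

\subsection{Method}

The operator $T=\partial_{x_n}+\alpha$ turns the flat impedance condition into
a Dirichlet condition. If a solution $w$ has no far field, odd reflection and
Rellich's lemma give $Tw=0$. Then $w$ is a pure surface wave, and Rellich's
lemma in one dimension less gives $w=0$. Together with a flux identity this
proves uniqueness for the direct problem. Existence follows from an explicit
image formula and the Fredholm alternative.

Suppose now that two different domains have the same amplitude. Then all the
scattering solutions of one of them satisfy the boundary condition of the other
at some interior point $p$. Represent the functional
$u\mapsto\partial_\nu u(p)-\alpha u(p)$ by a real source $f$ near $p$, and let
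$v$ be the outgoing field of $f$. The function $\im v$ is a scattering
solution, and the value of the functional on it is the energy radiated by $f$.
That energy is positive, which is a contradiction.

\subsection{Novelty and Relation to Earlier Work}

\subsubsection*{The inverse problem}
The only earlier proof known to us is that of \cite{W2}, which follows
Schiffer's method \cite[\S5.1]{CK}. The idea of arguing instead at an exposed
boundary point goes back to Isakov \cite{Isakov}, Kirsch and Kress \cite{KK}
and Ramm \cite{Ramm}, who let a singular solution blow up there. For the
Dirichlet and Neumann half-spaces see Zhao, Hu and Yan \cite{ZHY}.
Proposition~\ref{prop:point} is a variant of that idea, and is related to the
duality proof of the Runge property \cite{Lax}. Testing on $\im v$ is what lets
us omit the reciprocity relation, the approximation of point sources and the
blow-up.

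\subsubsection*{Reflection}
Reflection across a Robin boundary is classical \cite{DL}. It is set aside in
\cite[\S1.4]{W2} because $T$ annihilates surface waves and the continued
solution grows exponentially. We continue only $Tw$, so no growth arises.
Theorem~\ref{thm:rellich} is due to Watanabe for $n\ge3$
\cite[Theorem~2.76]{W1}. His proof also applies Rellich's lemma twice, but in
the opposite order and after a decomposition into channels.

\subsubsection*{The direct problem}
The impedance Green function with surface waves was studied by Dur\'an, Muga
and N\'ed\'elec \cite{DMN}, and combined with the Fredholm alternative for
potentials in \cite{PZ}. Half-lines of image sources are an old device, see
\cite{OGP} and its references. The gluing of two solution operators is in the
tradition of Lax and Phillips \cite{LP}. We take from \cite{W2} the radiation
condition, the radial cut-offs and the formulas used in
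Corollary~\ref{cor:scattering}.

We work at a fixed $E>0$. The spectral theorems of \cite{W2} are not reproved,
and nothing is claimed on the surface band $-\alpha^2<E<0$.

\subsection{Organization of the Paper}

Section~\ref{sec:setting} gives the definitions and lists the facts quoted.
Section~\ref{sec:flux} treats solutions near infinity, and
Section~\ref{sec:direct} solves the direct problem. The Main Theorem is proved
in Section~\ref{sec:inverse}. Appendix~\ref{app} serves only for the comparison
with \cite{W2}.

\section{The Perturbed Half-Space and the Radiation Condition}
\label{sec:setting}

Throughout, $n\ge2$, $\alpha>0$ and $E>0$ are fixed, and
\[
  L=-\Delta-E,\qquad T=\partial_{x_n}+\alpha .
\]

\subsection{Notation and Function Spaces}

For $x=(x',x_n)$ we write $x^*=(x',-x_n)$, $r=|x|$, $\theta=x/r$, $\rho=|x'|$
and $\omega=x'/\rho$. We put $\Gamma=\partial\Rnp$, $(u,v)=\int u\bar v$ and
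\[
  B_R=\{r<R\},\qquad X_R=\Rnp\cap\{r>R\},\qquad Z_R=\Rnp\cap\{R<r<2R\}.
\]
The hemisphere $\Rnp\cap\{r=R\}$ is denoted by $\Sigma_R$, and
$S^{n-1}_+=\Sigma_1$. A norm without subscript is an $L^2$ norm. The sphere
$S^0$ carries the counting measure.

\begin{assumption}[The domain]\label{ass:domain}
The set $\Om\subset\R^n$ is a connected open set of class $C^2$, and
$\Om\setminus\overline{B_{R_0}}=X_{R_0}$ for some $R_0>0$.
\end{assumption}

The radius may be enlarged, so one $R_0$ serves for any two domains. Let
$\V(\Om)$ consist of the functions which are $H^2$ on every bounded open subset
of $\Om$ and satisfy $\partial_\nu u=\alpha u$ on $\partial\Om$. On the flat
part of the boundary this condition is $Tu=0$. We define $\V(X_R)$ in the same
way, with no condition on $\Sigma_R$. For functions defined near infinity in
$\Rnp$ put
\[
  \norm{u}_*^2=\limsup_{R\to\infty}\frac1R\int_{Z_R}|u|^2\,dx,
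  \qquad u\simeq v\iff\norm{u-v}_*=0 .
\]
The conditions $\norm u_*<\infty$ and $u\simeq0$ are those which define the
Agmon--H\"ormander spaces $\mathcal B^*$ and $\mathcal B^*_0$ \cite{AH}. Finally,
\[
  \N(\Om)=\{u\in\V(\Om): Lu=0,\ \norm u_*<\infty\}.
\]

\subsection{The Radiation Condition}

For $a\in L^2(S^{n-1}_+)$ and $c\in L^2(S^{n-2})$ let
\[
  \Wb[a]=a(\theta)\,r^{-\frac{n-1}2}e^{ikr},\qquad
  \Ws[c]=c(\omega)\,\rho^{-\frac{n-2}2}e^{i\kappa\rho}\,
         \sqrt{2\alpha}\,e^{-\alpha x_n}.
\]
As $R\to\infty$,
\begin{equation}\label{eq:means}
  \frac1R\int_{Z_R}|\Wb[a]|^2\to\norm a^2,\quad
  \frac1R\int_{Z_R}|\Ws[c]|^2\to\norm c^2,\quad
  \frac1R\int_{Z_R}|\Wb[a]\,\Ws[c]|\to0 .
\end{equation}
The first two limits are computed in polar and cylindrical coordinates. The
third follows from the Cauchy--Schwarz inequality, since $|\Wb[a]|^2$ has
integral $o(R)$ over $Z_R\cap\{x_n<\sqrt R\}$ and $|\Ws[c]|^2$ has integral
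$o(R)$ over the rest of $Z_R$.

\begin{definition}[Outgoing functions and scattering solutions]
A function $v$ is \emph{outgoing}, with \emph{far field} $(a,c)$, if
$v\simeq\Wb[a]+\Ws[c]$. An \emph{incident wave} is a member $\phi$ of
$\N(\Rnp)$. A \emph{scattering solution} for $\phi$ is a function
$u\in\N(\Om)$ such that $u-\phi$ is outgoing.
\end{definition}

By \eqref{eq:means} an outgoing function has
$\norm v_*^2=\norm a^2+\norm c^2$, so its far field is unique.

\subsection{Classical Facts}

Besides standard functional analysis we use the following. Here $m\ge1$ and
$\mu>0$. For (C1)--(C3) see \cite{Rellich}, \cite[Ch.~2 and 8]{CK} and
\cite[Ch.~9]{McLean}. The case $m=1$ is elementary.

\begin{enumerate}
\item[(C1)] Solutions of $Lu=0$ are real analytic. The values of $u$ and
$\nabla u$ at the centre of a given ball are bounded by a constant times the
$L^2$ norm of $u$ on that ball.

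\item[(C2)] (Rellich's lemma.) If $(\Delta+\mu^2)U=0$ in
$\{y\in\R^m:|y|>R\}$ and $t^{-1}\int_{t<|y|<2t}|U|^2\to0$ as $t\to\infty$, then
$U=0$ for $|y|>R$.

\item[(C3)] Let $\Phi_{m,\mu}$ be the outgoing fundamental solution of
$-\Delta-\mu^2$ on $\R^m$. Let $F\in L^2(\R^m)$ be supported in a fixed ball,
and put $U=\Phi_{m,\mu}*F$. The $H^2$ norm of $U$ on any unit ball is at most
$C\norm F$, with $C$ independent of the centre, and
\[
  U(y)=|y|^{-\frac{m-1}2}e^{i\mu|y|}\bigl(U_\infty(y/|y|)+O(|y|^{-1})\bigr),
  \qquad |y|\to\infty,
\]
where $U_\infty(\theta)$ is a constant multiple of
$\int e^{-i\mu y\cdot\theta}F(y)\,dy$.

\item[(C4)] The form $\norm{\nabla u}^2-\alpha\int_{\partial\Om}|u|^2$ on
$H^1(\Om)$ is closed and bounded below, by the trace inequality, and so defines
a self-adjoint operator $H$. By boundary regularity
\cite[Theorem~4.18]{McLean}, $(H-E-i)^{-1}$ maps $L^2(\Om)$ into $\V(\Om)$, and
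boundedly into each $H^2(\Om\cap B_R)$.
\end{enumerate}

\section{The Rellich-Type Theorem and the Flux}
\label{sec:flux}

Both results of this section use the Caccioppoli inequality
\begin{equation}\label{eq:cacc}
  \norm{\nabla z}_*\le C\bigl(\norm z_*+\norm{Lz}_*\bigr),
  \qquad z\in\V(X_R).
\end{equation}
To obtain it, let $t$ be large and take a cut-off $0\le\zeta\le1$ which equals
$1$ on $Z_t$, is supported in $\{t/2<r<4t\}$ and has $|\nabla\zeta|\le1$.
Green's formula gives
\[
  \norm{\nabla(\zeta z)}^2=\alpha\int_\Gamma|\zeta z|^2
  +\re(Lz,\zeta^2z)+\int(E\zeta^2+|\nabla\zeta|^2)|z|^2 .
\]
The boundary term equals $-\alpha\int_{\Rnp}\partial_{x_n}|\zeta z|^2$, so it is
at most $\frac12\norm{\nabla(\zeta z)}^2+2\alpha^2\norm{\zeta z}^2$. Absorb the
gradient, divide by $t$ and let $t\to\infty$.

\begin{theorem}[Rellich-type theorem]\label{thm:rellich}
If $w\in\V(X_R)$, $Lw=0$ and $w\simeq0$, then $w=0$ in $X_R$.
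\end{theorem}

\begin{proof}
The function $Tw$ solves $L(Tw)=0$, is locally $H^1$ up to the flat boundary,
and has zero trace there. Its odd extension in $x_n$ therefore solves the same
equation in $\{r>R\}\subset\R^n$. Since $Tw\simeq0$ by \eqref{eq:cacc}, (C2)
gives $Tw=0$.

Each vertical line meets $X_R$ in a half-line, so $w=g(x')e^{-\alpha x_n}$. The
equation $Lw=0$ on $\{x_n>R\}$ says that $(\Delta_{x'}+\kappa^2)g=0$ on
$\R^{n-1}$. Restricting the hypothesis $w\simeq0$ to the layer $0<x_n<1$ gives
$t^{-1}\int_{t<\rho<2t}|g|^2\to0$. Hence $g=0$ by (C2).
\end{proof}

\begin{lemma}[The radiated energy]\label{lem:flux}
Let $v\in\V(\Om)$ be outgoing with far field $(a,c)$, and let $Lv$ have bounded
support. Then
\begin{gather}
  \partial_rv\simeq ik\,\Wb[a]+i\kappa\,\Ws[c],\label{eq:radial}\\
  \im(v,Lv)=k\norm a^2+\kappa\norm c^2.\label{eq:flux}
\end{gather}
In particular $\im(v,Lv)\ge0$, and in the case of equality $v$ has bounded
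support.
\end{lemma}

\begin{proof}
Take $a'\in C_c^\infty(S^{n-1}_+)$, $c'\in C^\infty(S^{n-2})$, and a smooth
function $\beta(\rho)$ which vanishes near $0$ and equals $1$ for $\rho\ge1$.
Then $W=\Wb[a']+\beta\Ws[c']$ belongs to $\V(X_1)$. By direct differentiation,
with $r\partial_r=\rho\partial_\rho+x_n\partial_{x_n}$, both $LW$ and
$\partial_rW-ik\Wb[a']-i\kappa\beta\Ws[c']$ are bounded on $X_1$ by a multiple
of
\[
  r^{-\frac{n+1}2}+(1+\rho)^{-\frac n2}(1+x_n)e^{-\alpha x_n}.
\]
They are thus square integrable on $X_1$, as is $(1-\beta)\Ws[c']$, and so all
three are $\simeq0$. Applying \eqref{eq:cacc} to $v-W$ and using
\eqref{eq:means}, we find
\[
  \norm{\partial_rv-ik\Wb[a]-i\kappa\Ws[c]}_*
  \le C\bigl(\norm{a-a'}+\norm{c-c'}\bigr).
\]
The right-hand side can be made arbitrarily small, which proves
\eqref{eq:radial}.

Since $\alpha$ and $E$ are real, Green's formula on $\Om\cap B_t$ gives
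$\im(v,Lv)=\im\int_{\Sigma_t}\bar v\,\partial_rv\,dS$ for all large $t$. Average
over $R<t<2R$ and let $R\to\infty$. By \eqref{eq:radial} and \eqref{eq:means}
the result is \eqref{eq:flux}. If this quantity vanishes, then $v\simeq0$, and
Theorem~\ref{thm:rellich} applies on $X_R$ for large $R$.
\end{proof}

\section{The Scattering Solution and the Amplitude}
\label{sec:direct}

We solve $Lv=f$ with $v$ outgoing, first on $\Rnp$ and then on $\Om$.

\subsection{The Flat Half-Space}

\begin{lemma}[The image formula]\label{lem:flat}
There is a linear map $G$ which assigns to each $f\in L^2(\Rnp)$ of bounded
support an outgoing function $Gf\in\V(\Rnp)$ with $LGf=f$. For every $R$ it is
bounded from $L^2(\Rnp\cap B_R)$ to $H^2(\Rnp\cap B_R)$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to $\R^n$, and put
\[
  U=\Phi_{n,k}*f,\qquad
  q(x')=2\alpha\int_0^\infty e^{-\alpha s}f(x',s)\,ds,\qquad
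  g=\Phi_{n-1,\kappa}*q .
\]
With $U_t(x)=U(x',t-x_n)$, define
\begin{equation}\label{eq:image}
  Gf=U+U_0-2\alpha I+e^{-\alpha x_n}g(x'),\qquad
  I=\int_0^\infty e^{-\alpha t}\,U_t\,dt .
\end{equation}
By (C3) the integral converges in $H^2$ of every ball, and the asserted bound
holds.

\emph{The equation.} For $x_n>0$ we have $LU=f$, $LU_0=0$ and
\[
  2\alpha LI=2\alpha\int_0^\infty e^{-\alpha t}f(x',t-x_n)\,dt
  =e^{-\alpha x_n}q=L(e^{-\alpha x_n}g).
\]
Hence $LGf=f$.

\emph{The boundary condition.} Since $\partial_{x_n}U_t=-\partial_tU_t$,
integration by parts gives $TI=U_0$. On $\Gamma$ we have
$T(U+U_0)=2\alpha U_0$, and $T$ annihilates the last term of $Gf$. Hence
$TGf=0$ on $\Gamma$.

\emph{The radiation condition.} By (C3) the functions $U$ and
$e^{-\alpha x_n}g$ are outgoing, and for each $t\ge0$ we have
$U_t\simeq\Wb[a_t]$ with $a_t(\theta)=e^{-ikt\theta_n}U_\infty(\theta^*)$. Also
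$\int_{B_s}|U|^2\le Cs$ for $s\ge1$, whence
\[
  R^{-1/2}\norm{U_t-\Wb[a_t]}_{L^2(Z_R)}\le C(1+t)^{1/2},\qquad R\ge1 .
\]
Minkowski's inequality and dominated convergence now give
$I\simeq\Wb[\int_0^\infty e^{-\alpha t}a_t\,dt]$.
\end{proof}

\subsection{The Perturbed Domain}

Fix smooth real radial functions $\chi,\eta$ with $\chi^2+\eta^2=1$, such that
$\chi=1$ on $B_{R_0+1}$ and $\eta=1$ outside $B_{R_0+2}$. Their normal
derivatives vanish on $\Gamma$ and on $\partial\Om$. Thus multiplication by
$\chi$ preserves $\V(\Om)$. Multiplication by $\eta$, followed by extension by
zero, maps each of $\V(\Om)$ and $\V(\Rnp)$ into the other.

\begin{proposition}[The outgoing solution]\label{prop:direct}
For each $f\in L^2(\Om)$ of bounded support there is exactly one outgoing
$v\in\V(\Om)$ with $Lv=f$.
\end{proposition}

\begin{proof}
\emph{Uniqueness.} If $f=0$, then $v$ has bounded support by
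Lemma~\ref{lem:flux}. It is analytic in the connected set $\Om$, so $v=0$.

\emph{Existence.} Choose $R>R_0+2$ with $f\in Y:=L^2(\Om\cap B_R)$. For
$h\in Y$ put
\[
  v_1=G(\eta h),\qquad v_2=(H-E-i)^{-1}(\chi h),\qquad Qh=\eta v_1+\chi v_2 .
\]
Then $Qh\in\V(\Om)$ is outgoing, and
\[
  LQh=h+Kh,\qquad Kh=[L,\eta]v_1+[L,\chi]v_2+i\chi v_2 .
\]
The commutators are of first order and $Kh$ vanishes outside $B_{R_0+2}$. By
Lemma~\ref{lem:flat} and (C4), $K$ maps $Y$ boundedly into $H^1(\Om\cap B_R)$,
so it is compact on $Y$. By the Fredholm alternative it suffices to show that
$1+K$ is injective, for then $v=Q(1+K)^{-1}f$ is the solution.

Let $h+Kh=0$. Then $Qh=0$ by uniqueness, and therefore
\[
  0=\im(Qh,h)=\im(v_1,\eta h)+\im(v_2,\chi h)=\im(v_1,Lv_1)+\norm{v_2}^2 .
\]
The first term on the right is nonnegative by Lemma~\ref{lem:flux} on $\Rnp$.
Hence $v_2=0$, which gives $\chi h=0$ and $\eta v_1=0$. On the open set
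$\{\eta\ne0\}$ we then have $\eta h=Lv_1=0$. Thus $h=0$.
\end{proof}

\begin{corollary}[The scattering solution]\label{cor:scattering}
Each incident wave $\phi$ has exactly one scattering solution $u_\phi$. Every
$u\in\N(\Om)$ equals $u_\phi$ for some $\phi$.
\end{corollary}

\begin{proof}
Take $u_\phi=\eta\phi-v$, where $v\in\V(\Om)$ is the outgoing solution of
$Lv=L(\eta\phi)$. The difference of two scattering solutions for $\phi$ is
outgoing, hence zero. Given $u\in\N(\Om)$, the function
$\phi=\eta u-GL(\eta u)$ is an incident wave, and $u-\phi$ is outgoing.
\end{proof}

\begin{definition}[The scattering amplitude]\label{def:amplitude}
The \emph{scattering amplitude} $\A_\Om(E)$ is the map which sends an incident
wave $\phi$ to the far field of $u_\phi-\phi$.
\end{definition}

\section{The Inverse Problem}
\label{sec:inverse}

We first show that no impedance condition at an interior point is shared by all
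scattering solutions. The theorem follows by applying this at a boundary point
of the other domain.

\subsection{The Impedance Condition at an Interior Point}

\begin{proposition}[A wave which violates the condition]\label{prop:point}
For every $p\in\Om$ and every unit vector $\nu\in\R^n$ there is $u\in\N(\Om)$
with
\[
  \ell(u):=\nu\cdot\nabla u(p)-\alpha u(p)\ne0 .
\]
\end{proposition}

\begin{proof}
Let $D\subset\Om$ be a closed ball centred at $p$. On the real solutions of
$Lu=0$ in $\Om$, with no boundary condition imposed, $\ell$ is bounded for the
norm of $L^2(D)$ by (C1). The Riesz theorem gives a real $f\in L^2(\Om)$,
vanishing outside $D$, such that
\begin{equation}\label{eq:riesz}
  \ell(u)=\int_\Om fu\,dx\qquad\text{whenever }Lu=0\text{ in }\Om .
\end{equation}
By linearity this holds for complex $u$ as well. Let $v\in\V(\Om)$ be the
outgoing solution of $Lv=f$. Because $f$ is real, $u=\im v$ belongs to
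$\N(\Om)$, and
\[
  \ell(u)=\im(v,f)=\im(v,Lv).
\]
Suppose that this number is zero. By Lemma~\ref{lem:flux}, $v$ has bounded
support. Being analytic in the connected set $\Om\setminus D$, it is then
supported in $D$. For the plane wave $P(x)=e^{ik\nu\cdot(x-p)}$,
\eqref{eq:riesz} and integration by parts give
\[
  ik-\alpha=\ell(P)=\int_\Om(Lv)\,P\,dx=\int_\Om v\,LP\,dx=0,
\]
which is absurd.
\end{proof}

\subsection{Uniqueness of the Perturbation}

\begin{proof}[Proof of the Main Theorem]
Let $O$ be the component of $\Om_1\cap\Om_2$ which contains the connected set
$X_{R_0}$. By symmetry it suffices to show that $O=\Om_1$.

Suppose not. As $\Om_1$ is connected, there is a point
$p\in\Om_1\cap\partial O$. A boundary point of a component of the open set
$\Om_1\cap\Om_2$ does not belong to that set, so $p\in\partial\Om_2$. Choose an
open neighbourhood $M\subset\Om_1$ of $p$ for which $M\cap\Om_2$ is connected.
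The set $M\cap\Om_2$ lies in $\Om_1\cap\Om_2$ and meets $O$, so it is contained
in $O$. Let $\nu$ denote the outward normal of $\Om_2$.

By Proposition~\ref{prop:point} there is $u_1\in\N(\Om_1)$ with
$\nu(p)\cdot\nabla u_1(p)\ne\alpha u_1(p)$. By Corollary~\ref{cor:scattering}
it is the scattering solution in $\Om_1$ of some incident wave $\phi$. Let
$u_2$ be the scattering solution of $\phi$ in $\Om_2$. The amplitudes agree, so
$u_1\simeq u_2$. Theorem~\ref{thm:rellich} gives $u_1=u_2$ in $X_{R_0}$, and
analyticity extends the equality to $O$, hence to $M\cap\Om_2$. It follows that
$\nu\cdot\nabla u_1=\alpha u_1$ almost everywhere on $M\cap\partial\Om_2$. Since
$u_1$ is smooth in $M$ and $\nu$ is continuous, this holds at $p$, contrary to
the choice of $u_1$.
\end{proof}

\appendix

\section{The Normalization of the Amplitude}
\label{app}

Let $n\ge3$. In \cite{W2} incident waves are labelled by densities
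$g=(g_{\mathrm b},g_{\mathrm s})$ in $L^2(S^{n-1}_+)\oplus L^2(S^{n-2})$. Up to
nonzero constants and a unimodular factor in $g_{\mathrm b}$, the wave with
density $g$ is
\[
  \phi_g=\int_{S^{n-1}_+}g_{\mathrm b}(\theta)\Bigl(e^{ikx\cdot\theta^*}
   +\frac{ik\theta_n-\alpha}{ik\theta_n+\alpha}\,e^{ikx\cdot\theta}\Bigr)d\theta
   +e^{-\alpha x_n}\int_{S^{n-2}}g_{\mathrm s}(\omega)\,
    e^{i\kappa x'\cdot\omega}\,d\omega .
\]
The incoming solution attached there to $\phi$ is $\overline{u_{\bar\phi}}$ in
our notation. Written out, Definitions~5.1 and~5.17 of \cite{W2} therefore
define the amplitude as the operator $\A_{\mathrm{pert}}(E)$ with
\begin{equation}\label{eq:W}
  \bigl(\A_{\mathrm{pert}}(E)g,g'\bigr)=-\int_\Om L(\eta\phi_g)\,u_\psi\,dx,
  \qquad \psi=\overline{\phi_{g'}} .
\end{equation}
Here $\eta$ is any smooth radial cut-off which vanishes near
$\overline{B_{R_0}}$ and equals $1$ near infinity. According to
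\cite[Theorem~5.18]{W2}, this operator differs from $\A_\Om(E)$ by invertible
factors independent of $\Om$. We verify the one implication that we need.

\begin{lemma}[Comparison of the data]
If the operators \eqref{eq:W} of $\Om_1$ and $\Om_2$ are equal, then
$\A_{\Om_1}(E)=\A_{\Om_2}(E)$.
\end{lemma}

\begin{proof}
\emph{Every incident wave $\phi$ has a density.} We use the Herglotz theorem
\cite{HW,AH}. An entire solution of $(\Delta+\mu^2)U=0$ in $\R^m$ satisfies
$\int_{|y|<R}|U|^2=O(R)$ if and only if
$U(y)=\int_{S^{m-1}}b(\theta)e^{i\mu y\cdot\theta}\,d\theta$ with
$b\in L^2(S^{m-1})$, and $b$ is then unique. By \eqref{eq:cacc} the theorem
applies to the odd extension of $T\phi$, whose density $b$ is odd in
$\theta_n$. With $g_{\mathrm b}=b/(ik\theta_n-\alpha)$ we get
$T(\phi-\phi_{(g_{\mathrm b},0)})=0$. Hence
$\phi-\phi_{(g_{\mathrm b},0)}=e^{-\alpha x_n}U(x')$, and the same theorem,
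applied to $U$ in $\R^{n-1}$, supplies $g_{\mathrm s}$.

\emph{The far fields agree.} Fix an incident wave $\psi$, and let $w$ be the
difference on $X_{R_0}$ of its two scattering solutions. It is outgoing, say
with far field $(a,c)$. By \eqref{eq:W}, the first step and Green's formula,
\[
  0=\int_{X_{R_0}}L(\eta\phi)\,w\,dx
   =\int_{\Sigma_t}(\phi\,\partial_rw-w\,\partial_r\phi)\,dS
\]
for every incident wave $\phi$ and all large $t$. Take $\phi=\eta\bar w-z$ with
$z=GL(\eta\bar w)$, and average over $R<t<2R$. This gives
\[
  \frac{2i}R\,\im\int_{Z_R}\bar w\,\partial_rw\,dx
  =\frac1R\int_{Z_R}(z\,\partial_rw-w\,\partial_rz)\,dx .
\]
Both $\eta w$ and $z$ satisfy the hypotheses of Lemma~\ref{lem:flux} on $\Rnp$.
Insert their expansions and \eqref{eq:radial}. On the right the products of two
bulk waves cancel, as do those of two surface waves, and the mixed products
tend to zero by \eqref{eq:means}. The left-hand side tends to
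$2i(k\norm a^2+\kappa\norm c^2)$. Hence $a=0$ and $c=0$.
\end{proof}

\end{document}
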